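\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A functional equation for zero-dimensional $\DT_4$ invariants]{A functional equation for zero-dimensional \\ Donaldson-Thomas invariants of Calabi-Yau 4-folds}
\author{Claude}
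\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Kool conjectured that the tautological $\DT_4$ invariants of Hilbert schemes of points are generated by a power of the MacMahon function. They proved this for smooth toric divisors, by reduction to the Donaldson-Thomas theory of toric 3-folds. We give a short proof which uses no 3-fold invariants and applies to every equivariant line bundle. Evaluating one rank two series at two values of a parameter shows that the generating series is an exponential in $c_1(L)$, and one residue determines the exponent. The tools are the classical localization formula and MacMahon's count of plane partitions.

We also give a short proof of Cao and Kool's comparison theorem for at most three points on a compact Calabi-Yau 4-fold.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Let $X$ be a Calabi-Yau 4-fold and $L$ a line bundle on $X$. The spaces $H^0(L|_Z)$ form a rank $n$ vector bundle $L^{[n]}$ on $\Hilb^n(X)$. Cao-Kool \cite{CK} integrated its Euler class against the virtual class of Borisov-Joyce \cite{BJ} and Cao-Leung \cite{CL}. They conjectured that, for suitable orientations, the generating series of these integrals is $M(-q)^{\int_Xc_1(L)\cdot c_3(X)}$. Here
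\[
M(q)=\prod_{n\geqslant1}(1-q^n)^{-n}
\]
is, by MacMahon's theorem, the generating series of plane partitions. They established two cases, one compact and one toric, both for $L$ associated to a smooth divisor. We reprove both. The new method is in the toric case, where it also removes the assumption on $L$.

\subsection{The compact case}

The first statement is \cite[Thm.~1.4]{CK}.

\begin{thm}[Section \ref{sec compact proof}]\label{thm compact}
Let $D$ be a smooth divisor on a smooth projective Calabi-Yau 4-fold $X$ and let $L=\oO_X(D)$. For $n\leqslant3$, one can orient $\Hilb^n(X)$ so that
\begin{equation}\label{comparison}
\int_{[\Hilb^n(X)]^{\vir}}e(L^{[n]})=\int_{[\Hilb^n(D)]^{\vir}}1 .
\end{equation}
Hence the conjectured formula holds modulo $q^4$ for such $L$.
\end{thm}

We keep the strategy of \cite{CK}, which is to find a maximal isotropic subbundle of the obstruction bundle. The saving comes from working with $\oO_Z$ instead of $I_Z$, since push-forward from $D$ is then a homomorphism of $\Ext$ algebras (compare the treatment of local Calabi-Yau 4-folds in \cite{CL}). As in \cite{CK}, the last sentence of the theorem follows from \eqref{comparison} and the 3-fold formula of \cite{LP,Li}. That formula is used nowhere else.

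More is known by heavier methods. Park \cite{Park} treats all $n$ for connected $D$ using virtual pullbacks, and the case of arbitrary $L$ follows from wall-crossing \cite{Boj,BKLT}.

\subsection{The toric case}

For toric $X$ with Calabi-Yau torus $T$, the invariants are defined by
\begin{equation}\label{def DT}
\DT_4(X,T,L,n):=\sum_{Z\in\Hilb^n(X)^T}\frac{e_T(\Ext^2(I_Z,I_Z),Q)}{e_T(\Ext^1(I_Z,I_Z))}\cdot e_T(L^{[n]}|_Z).
\end{equation}
Here $e_T(-,Q)$ is the half Euler class for the Serre duality form $Q$. It is defined up to sign, and an orientation is a choice of this sign at each fixed point.

\begin{thm}[Section \ref{sec toric proof}]\label{thm toric}
Let $L$ be any $T$-equivariant line bundle on a smooth quasi-projective toric Calabi-Yau 4-fold $X$. For suitable orientations,
\[
\sum_{n\geqslant0}\DT_4(X,T,L,n)\,q^n=M(-q)^{\int_Xc_1^T(L)\cdot c_3^T(X)} .
\]
\end{thm}

For $L=\oO_X(D)$ with $D$ a smooth toric divisor, this is \cite[Thm.~1.7]{CK}. The general statement is \cite[Conj.~1.6]{CK}.

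The theorem reduces to $X=\C^4$, where the series is a function $\Phi(m)$ of $m=c_1^T(L)$ and of the equivariant parameters $\lambda_1,\dots,\lambda_4$. We proceed in three steps.
\begin{enumerate}
\item Sums over fixed points of Quot schemes of $\C^4$ have poles only along $\lambda_a=0$ (Proposition \ref{poles}).
\item Hence a certain rank two series is independent of its framing parameter $z$. Comparing $z=\infty$ with $z=-m_1$ gives $\Phi(m_1)\Phi(m_2)=\Phi(m_1+m_2)$ (Proposition \ref{functional}).
\item So $m^{-1}\log\Phi(m)$ is independent of $m$. Its polar parts are found by putting $m=-\lambda_4$ and then $\lambda_4=0$, where $\Phi$ just counts plane partitions (Proposition \ref{plane}).
\end{enumerate}

\subsection{Related work}

The proof of \cite[Thm.~1.7]{CK} relies on the equivariant 3-fold formula of \cite[II]{MNOP}, which was obtained from relative Donaldson-Thomas theory. Okounkov \cite{Oko} proved its $K$-theoretic refinement using factorizable sheaves. In our approach the 3-fold formula is a corollary (Remark \ref{consequences}).

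The general case of Theorem \ref{thm toric} is also known. It was proved by Kool-Rennemo \cite{KR}, who obtain the $K$-theoretic formula of \cite{Nek,NP} from factorizability and Okounkov's theorem, and by Cao-Zhao-Zhou \cite{CZZ}, who develop a degeneration formula in $\DT_4$ theory. Further proofs use a quantum difference equation \cite{Liu} or a cohomological Hall algebra \cite{Cao}.

Several of our ingredients are borrowed. The matrix equations of Section \ref{sec vertex} are those of \cite{Nek,NP}, and their formulation on non-commutative Quot schemes is from \cite{KR}. Proving framing independence by compactness, and then taking a limit, is the rigidity argument of Fasola-Monavari-Ricolfi \cite{FMR} and Arbesfeld-Kononov; see \cite{FM,KR} for dimension four. Cancelling a framing against an insertion is familiar in gauge theory as Higgsing (cf.~\cite[Sect.~2.6]{NP}). The specialization $m=-\lambda_4$ is from \cite{CK,CKM}, and determining a logarithm from its poles goes back to \cite[II]{MNOP}. In \cite{FMR,KR}, rigidity serves to deduce higher rank formulae from the rank one formula. The observation here, which we have not seen elsewhere, is that rigidity in rank two determines the rank one series.

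\section{The compact case}

\subsection{Review of the virtual classes}

Let $X$ be a smooth projective 4-fold with $K_X\cong\oO_X$ and $H^i(\oO_X)=0$ for $i=1,2,3$. Let $\iota:D\hookrightarrow X$ be a smooth divisor, possibly disconnected, and let $n\leqslant3$. For $Y=X,D$, it is classical that $\Hilb^n(Y)$ is smooth of dimension $n\dim Y$ and that reduced subschemes are dense in it.

The virtual classes are therefore Poincar\'e dual to Euler classes. For $D$, one takes the Euler class of the bundle $\Ob_D$ with fibres $\Ext^2_D(I_Z,I_Z)_0$. For $X$, the bundle $\Ob_X$ with fibres $\Ext^2_X(I_Z,I_Z)$ splits as $\Ob^+\oplus\sqrt{-1}\,\Ob^+$, with $Q$ real and positive definite on $\Ob^+$. An orientation of $\Hilb^n(X)$ amounts to an orientation of $\Ob^+$, and one takes $e(\Ob^+)$ \cite{CL}.

Since $Q$ is negative definite on $\sqrt{-1}\,\Ob^+$, a maximal isotropic subspace of a fibre of $\Ob_X$ projects isomorphically onto the fibre of $\Ob^+$. In particular, it orients that fibre.

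\subsection{Deformation and obstruction spaces}

For a zero-dimensional subscheme $Z$ of a smooth variety $Y$, put $E^i_Y:=\Ext^i_Y(\oO_Z,\oO_Z)$. Let $\partial:\oO_Z\to I_Z[1]$ be the connecting morphism.

\begin{lem}\label{ext}
Let $Y$ be smooth and quasi-projective of dimension $d$, and let $N$ be a line bundle on $Y$. For $1\leqslant i\leqslant d-2$, composition with $\partial$ on either side gives isomorphisms
\[
\Ext^i(I_Z,I_Z\otimes N)_0\cong\Ext^{i-1}(I_Z,\oO_Z\otimes N)\cong\Ext^i(\oO_Z,\oO_Z\otimes N).
\]
\end{lem}

\begin{proof}
We have $\Ext^j(\oO_Z,N)=0$ for $j<d$, so $H^j(N)\to\Ext^j(I_Z,N)$ is bijective for $j\leqslant d-2$. This map factors through $\Ext^j(I_Z,I_Z\otimes N)$. The long exact sequence for $\Hom(I_Z,-)$ therefore splits, giving
\[
\Ext^i(I_Z,I_Z\otimes N)=H^i(N)\oplus\Ext^{i-1}(I_Z,\oO_Z\otimes N).
\]
The trace-free part is the quotient by $H^i(N)$, which proves the first isomorphism. The second follows from $\Hom(\oO_Z,\oO_Z\otimes N)=H^0(\oO_Z\otimes N)$ and $H^{>0}(\oO_Z\otimes N)=0$.
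\end{proof}

The argument works equivariantly, and for the relative $\Ext$ sheaves of a flat family. It identifies $\Ob_X$ with the bundle of the spaces $E^2_X$. By cyclicity of the trace, $Q$ becomes the Yoneda pairing $E^2_X\otimes E^2_X\to E^4_X\to\C$, up to an overall sign. Taking $i=1$, $N=K_D$ and applying Serre duality identifies $\Ob_D$ with the bundle of the spaces $E^2_D$.

\begin{prop}\label{isotropic}
For $Z\subseteq D$ of length $n\leqslant3$, the map $\iota_*:E^2_D\to E^2_X$ is injective with maximal isotropic image.
\end{prop}

\begin{proof}
The image is isotropic because $\iota_*$ respects Yoneda products and $E^4_D=0$. The tangent spaces $E^1_D$ and $E^1_X$ have dimensions $3n$ and $4n$. Serre duality and $\chi(\oO_Z,\oO_Z)=0$ then give $\dim E^2_D=3n$ and $\dim E^2_X=6n$. The triangle $\oO_Z(-D)[1]\to\mathbf{L}\iota^*\iota_*\oO_Z\to\oO_Z$ \cite[Cor.~11.4]{Huy} yields an exact sequence
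\[
0\to E^1_D\to E^1_X\to H^0(\oO_Z(D))\to E^2_D\xrightarrow{\ \iota_*\ }E^2_X .
\]
Its first three terms have dimensions $3n$, $4n$, $n$, so the last map is injective.
\end{proof}

\subsection{Proof of Theorem \ref{thm compact}}\label{sec compact proof}

For reduced $Z$ we have $E^2_X=\bigoplus_{x\in Z}\wedge^2T_xX$. Any hyperplanes $H_x\subset T_xX$ give a maximal isotropic subspace $\bigoplus_x\wedge^2H_x$, and hence an orientation of $\Ob^+|_Z$. This orientation is independent of the $H_x$, which vary in a connected space. It extends over $\Hilb^n(X)$, since removing a proper analytic subset does not disconnect a ball.

By Proposition \ref{isotropic}, projection gives an isomorphism $\Ob_D\cong\Ob^+|_{\Hilb^n(D)}$. It preserves orientations at reduced subschemes (take $H_x=T_xD$), hence everywhere.

The equation of $D$ defines a section of $L^{[n]}$, which vanishes on a family of subschemes exactly when the family lies in $D$. Its zero scheme is thus $\Hilb^n(D)$, which is smooth of codimension $n$. Therefore
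\[
\int_{\Hilb^n(X)}e(L^{[n]})\,e(\Ob^+)=\int_{\Hilb^n(D)}e(\Ob^+)=\int_{\Hilb^n(D)}e(\Ob_D),
\]
which is \eqref{comparison}. By \cite{LP,Li}, every smooth projective 3-fold $D$ satisfies
\[
\sum_nq^n\int_{[\Hilb^n(D)]^{\vir}}1=M(-q)^{\int_D(c_3(D)-c_1(D)c_2(D))}.
\]
The normal bundle of $D$ is $K_D$, so $c_3(X)|_D=c_3(D)-c_1(D)c_2(D)$. The exponent is therefore $\int_Xc_1(L)\cdot c_3(X)$. \qed

\section{The toric case}

\subsection{Definitions and fixed points}

As in \cite{CK}, $X$ is now a smooth quasi-projective toric 4-fold with $K_X\cong\oO_X$ and $H^{>0}(\oO_X)=0$, covered by invariant charts $\C^4$. In each chart the coordinate functions $x_a$ have characters $t_a$, and $T=\{t_1t_2t_3t_4=1\}$. We put $\lambda_a=c_1(t_a)$, so that $\lambda_1+\dots+\lambda_4=0$. Until the last paragraph of the proof of Theorem \ref{thm toric}, we take $X=\C^4$.

We identify representations with their characters. A bar denotes the dual, and $e$ denotes the equivariant Euler class. An orthogonal $T$-representation has the form $\C^k+N+\ov N$, where $\C^k$ is trivial and $N$ has no trivial weight. Its positive real form is $\mathbb{R}^k\oplus N$. So its half Euler class is $\pm e(N)$ if $k=0$, and zero otherwise.

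The next lemma is known (see \cite{BF} for $d=3$ and \cite{CK} for $d=4$). We include a proof.

\begin{lem}\label{fixed}
\textup{(i)} A $T$-invariant ideal $I\subseteq\C[x_1,\dots,x_4]$ of finite colength is monomial.

\textup{(ii)} Let $I\subseteq\C[x_1,\dots,x_d]$ be a monomial ideal of finite colength, with $d\geqslant2$. Then $\Hom(I,\oO/I)$ vanishes in every multidegree $k\mathbf{1}=(k,\dots,k)$, $k\in\mathbb{Z}$.
\end{lem}

\begin{proof}
(i) The module $\oO/I$ is supported at the origin. A $T$-eigenvector in $I$ has the form $x^sg(x_1x_2x_3x_4)$ with $g(0)\neq0$. The second factor is invertible in $\oO/I$, so $x^s\in I$.

(ii) Let $\phi\neq0$ have multidegree $k\mathbf{1}$. For $x^s\in I$, the element $\phi(x^s)$ is a scalar multiple of $x^{s+k\mathbf{1}}$, so $k<0$. Among the finitely many $x^s\in I$ with $\phi(x^s)\neq0$, choose one maximizing $s_1-s_2$. Then $x_1\phi(x^s)=\phi(x_1x^s)=0$, so $x_1x^{s+k\mathbf{1}}\in I$. This monomial divides $x^s/x_2$, which therefore lies in $I$. But $x_2\phi(x^s/x_2)=\phi(x^s)\neq0$, contradicting maximality.
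\end{proof}

The fixed points $Z$ of $\Hilb^n(\C^4)$ thus correspond to solid partitions, that is, downward closed subsets $\pi\subset\mathbb{Z}^4_{\geqslant0}$ with $|\pi|=n$. With $m=c_1^T(L)$, which we treat as an indeterminate, we have
\[
V_\pi:=H^0(\oO_Z)=\sum_{s\in\pi}t^s,\qquad L_\pi(m):=e(L^{[n]}|_Z)=\prod_{s\in\pi}(m+s\cdot\lambda).
\]
For any monomial zero-dimensional subscheme of $\C^d$, with $V=H^0(\oO_Z)$ and $E^i=E^i_{\C^d}$, the Koszul resolution and Serre duality give
\begin{equation}\label{koszul}
\sum_i(-1)^iE^i=V\ov V\prod_{a=1}^d(1-t_a^{-1}),\qquad E^0=V,\qquad E^{d-i}=\frac{\ov{E^i}}{t_1\cdots t_d}.
\end{equation}

\subsection{Vertex weights}\label{sec vertex}

Let $r\in\{1,2\}$. Consider tuples of matrices $B_1,\dots,B_4\in\End(\C^n)$ and vectors $v_1,\dots,v_r\in\C^n$ such that the $v_j$ generate $\C^n$ under the $B_a$. The group $GL_n$ acts freely on such tuples. The quotient $A$ is a smooth quasi-projective variety \cite{King}, with a tautological bundle $V$ of rank $n$. The subscheme where the $B_a$ commute is the Quot scheme of length $n$ quotients of $\oO_{\C^4}^{\oplus r}$.

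Let $G$ be the product of the maximal compact subgroup of $T$ with $U(1)^r$. Denote the standard characters of $U(1)^r$ by $u_j$, and put $z_j=c_1(u_j)$. Let $G$ act on $A$ by $(B_a,v_j)\mapsto(t_a^{-1}B_a,u_j^{-1}v_j)$. Define
\[
\Lambda:=\End(V)\otimes\big((t_2t_3)^{-1}+(t_3t_1)^{-1}+(t_1t_2)^{-1}\big).
\]
In equivariant $K$-theory,
\begin{equation}\label{tangent}
TA-\Lambda=V\sum_ju_j^{-1}+V\ov VP,\qquad P:=\sum_{a=1}^4t_a^{-1}-1-\sum_{b<c\leqslant3}(t_bt_c)^{-1}.
\end{equation}

Choose an invariant Hermitian metric on $V$. Since $t_1t_2t_3t_4=1$, the formulae
\[
\sigma_a:=[B_b,B_c]+[B_a,B_4]^\dagger,\qquad(a,b,c)=(1,2,3),\,(2,3,1),\,(3,1,2),
\]
define a $G$-invariant $C^\infty$ section $\sigma$ of $\Lambda$. By the Jacobi identity, the sum of the three terms $\tr([B_b,B_c][B_a,B_4])=\tr([[B_b,B_c],B_a]B_4)$ is zero. Hence
\[
\|\sigma\|^2=\sum_{a<b}\|[B_a,B_b]\|^2 .
\]
It follows that $\sigma^{-1}(0)$ is the Quot scheme. Comparing second order terms at a zero $p$ shows that $\ker d\sigma_p$ is its Zariski tangent space.

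By Lemma \ref{fixed}(i), the $G$-fixed zeros of $\sigma$ are the finitely many quotients $\bigoplus_j\oO/I_j$ with $I_j$ monomial. At such a point, $(\ker d\sigma_p)^G=\bigoplus_j\Hom(I_j,\oO/I_j)^T=0$ by Lemma \ref{fixed}(ii).

\begin{defi}\label{def w}
Let $p$ be a $G$-fixed zero of $\sigma$. If the real linear injection $d\sigma_p:(T_pA)^G\to\Lambda_p^G$ is bijective, let $\epsilon_p=\pm1$ be its sign with respect to the complex orientations. Otherwise let $\epsilon_p=0$. Put
\[
\w_p:=\epsilon_p\,\frac{e(\Lambda_p/\Lambda_p^G)}{e(T_pA/(T_pA)^G)} .
\]
For $r=1$ the extra circle acts trivially on $A$ and $\Lambda$, so we omit it. We write $\w_\pi$ for the weight of a solid partition, and set
\[
\Phi(m):=\sum_\pi\w_\pi\,L_\pi(m)\,q^{|\pi|}.
\]
\end{defi}

The weight $\w_p$ does not depend on the metric, as invariant metrics form a convex set. By \eqref{tangent}, $\w_\pi$ is homogeneous of degree $-|\pi|$.

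We will use the following \emph{conjugation rule}: replacing a $k$-dimensional invariant summand of $T_pA$ or $\Lambda_p$ by its complex conjugate multiplies the expression for $\w_p$ by $(-1)^k$. Indeed, conjugating a line of trivial weight changes the sign of $\epsilon_p$, and conjugating any other weight line changes the sign of its Euler class.

\begin{lem}\label{weights}
\textup{(i)} If $Z$ corresponds to $\pi$, then $\w_\pi=\pm\, e_T(\Ext^2(I_Z,I_Z),Q)/e_T(\Ext^1(I_Z,I_Z))$.

\textup{(ii)} $\Phi(m)$ is invariant under even permutations of $\lambda_1,\dots,\lambda_4$.
\end{lem}

\begin{proof}
(i) By Lemma \ref{ext}, the two $\Ext$ groups are $E^2$ and $E^1$. By Lemma \ref{fixed}(ii), $E^1$ has no trivial weight. Write $E^2=\C^k+N+\ov N$ as above, and let $\mathsf{v}=T_\pi A-\Lambda_\pi$. Since $P+\ov P=-\prod_a(1-t_a^{-1})$, equations \eqref{koszul} and \eqref{tangent} give
\[
\mathsf{v}+\ov{\mathsf{v}}=E^1+\ov{E^1}-E^2 .
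\]
Comparing trivial weights, we see that $\epsilon_\pi=0$ if and only if $k>0$. In that case both sides of (i) vanish. If $k=0$, then $\mathsf{v}$ and $E^1-N$ differ by a class of the form $U-\ov U$, whose Euler class is $\pm1$.

(ii) Permuting the $B_a$ permutes the $t_a$ and the solid partitions. The permutation $(123)$ permutes the $\sigma_a$. The permutation $(12)(34)$ turns $(\sigma_1,\sigma_2,\sigma_3)$ into $(\sigma_1^\dagger,-\sigma_2^\dagger,-\sigma_3)$, which conjugates a summand of $\Lambda$ of even rank $2n^2$. In both cases the permutation $\tau$ satisfies $\w_{\tau\pi}=\tau(\w_\pi)$. These two permutations generate the alternating group.
\end{proof}

\subsection{The functional equation}

Let $R:=\mathbb{Q}[\lambda_1^{\pm1},\dots,\lambda_4^{\pm1}]/(\lambda_1+\dots+\lambda_4)$.

We use the localization formula in the following form. Let $\omega$ be a compactly supported equivariantly closed form on an oriented $G$-manifold $F$, depending smoothly on $\xi$ in an open subset of $\operatorname{Lie}G$. Then, for generic $\xi$,
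\[
\int_F\omega(\xi)=\int_{F^G}\frac{\omega(\xi)}{e(N_{F^G/F})(\xi)} .
\]
For compact $F$ this is \cite[Thm.~7.13]{BGV}. The general case follows by doubling a compact invariant neighbourhood of the support.

\begin{prop}\label{poles}
Let $\alpha$ be a polynomial over $\mathbb{Q}$ in the equivariant Chern classes of $V$. Then the sum $S=\sum_p\w_p\,\alpha|_p$ over the $G$-fixed zeros of $\sigma$ lies in $R[z_1,\dots,z_r]$.
\end{prop}

\begin{proof}
The denominators in $S$ are products of weights of $G$. Let $G'\subset G$ be a connected subtorus of codimension one on which no $t_a$ is trivial. We must show that $S$ has no pole along the hyperplane $\operatorname{Lie}G'$.

Let $F=A^{G'}$, with normal bundle $N$. Split $\Lambda|_F=\Lambda'\oplus\Lambda''$ into its $G'$-fixed and moving parts. Then $\sigma|_F$ is a section of $\Lambda'$. The origin is the only point of $\C^4$ fixed by $G'$, so the zeros of $\sigma|_F$ are quotients of $(\oO/\mathfrak{m}^n)^{\oplus r}$, where $\mathfrak{m}=(x_1,\dots,x_4)$. They form a closed subset of a Grassmannian, hence a compact set. So we may pull back a suitable equivariant Thom form of $\Lambda'$ along $\sigma$ to get a compactly supported form $\theta$ on $F$. Consider
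\[
J(\xi):=\int_F\frac{\theta\;e(\Lambda'')\;\alpha}{e(N)}(\xi).
\]
For generic $\xi_0\in\operatorname{Lie}G'$, the degree zero part of the form $e(N)(\xi_0)$ is the product of the weights of $\xi_0$ on $N$, which is nonzero. Hence $e(N)(\xi)$ is invertible near the compact support of $\theta$ for all $\xi\in\operatorname{Lie}G$ close to $\xi_0$. Thus $J$ is defined and continuous near $\xi_0$.

Now localize to $F^G=A^G$. There $\sigma$ takes values in $\Lambda^G$. By multiplicativity of Thom classes, $\theta\,e(\Lambda'')$ restricts to the class $\theta_0\,e(\Lambda/\Lambda^G)$, where $\theta_0\in H^*_c(A^G)$ is the pullback of the Thom class of $\Lambda^G$. The class $\theta_0$ is a sum of local contributions from the isolated zeros $p$. The contribution of $p$ is $\epsilon_p$ times the class of a point: it is the local degree if $\dim\Lambda^G_p=\dim(T_pA)^G$, and it vanishes for degree reasons otherwise. So $J(\xi)=S(\xi)$ for generic $\xi$ near $\xi_0$, and $S$ is bounded there.
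\end{proof}

\begin{prop}\label{functional}
We have $\Phi(m_1)\,\Phi(m_2)=\Phi(m_1+m_2)$.
\end{prop}

\begin{proof}
Take $r=2$, and put $u=u_2/u_1$ and $z=z_2-z_1$. A fixed zero of $\sigma$ is a pair $p=(\pi,\rho)$ of solid partitions, and $V_p=u_1V_\pi\oplus u_2V_\rho$ is an orthogonal sum. The part of $d\sigma_p:T_pA\to\Lambda_p$ fixed by $U(1)^2$ is the direct sum of the rank one maps $d\sigma_\pi$ and $d\sigma_\rho$. In particular $\epsilon_p=\epsilon_\pi\epsilon_\rho$. Reading off the remaining weights from \eqref{tangent}, we obtain
\[
\w_p=\frac{\w_\pi\,\w_\rho\;C_{\pi\rho}(z)}{L_\pi(-z)\,L_\rho(z)},\qquad
C_{\pi\rho}(z):=e\big(-(uV_\rho\ov{V_\pi}+u^{-1}V_\pi\ov{V_\rho})P\big).
\]
Since $P$ has rank zero, $C_{\pi\rho}(z)\to1$ as $z\to\infty$. Also $C_{\pi\varnothing}=1$.

Insert the class $\prod_y(y-z_1+m_1)(y-z_2+m_2)$, where $y$ runs over the Chern roots of $V$, and sum over $p$ and $n$. The result is
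\begin{equation}\label{rank two}
\sum_{\pi,\rho}\w_\pi L_\pi(m_1)\cdot\w_\rho L_\rho(m_2)\cdot
\frac{L_\pi(m_2-z)}{L_\pi(-z)}\cdot\frac{L_\rho(m_1+z)}{L_\rho(z)}\cdot C_{\pi\rho}(z)\;q^{|\pi|+|\rho|}.
\end{equation}
By Proposition \ref{poles}, each coefficient of this series is a polynomial in $z$. As $z\to\infty$, the three factors involving $z$ tend to $1$. So \eqref{rank two} is independent of $z$ and equals $\Phi(m_1)\Phi(m_2)$.

Now put $z=-m_1$. No denominator vanishes, because $m_1$ is an indeterminate. Every nonempty $\rho$ contains the origin, so $L_\rho(0)=0$ and only the terms with $\rho=\varnothing$ survive. Their sum is $\sum_\pi\w_\pi L_\pi(m_1+m_2)\,q^{|\pi|}=\Phi(m_1+m_2)$.
\end{proof}

\subsection{Specialization to plane partitions}

The sign $(-1)^n$ in the next proof is the one familiar from Calabi-Yau 3-folds \cite[I]{MNOP}, \cite{BF}.

\begin{prop}\label{plane}
The coefficients of $\Phi(-\lambda_4)$ have no pole along $\lambda_4=0$, and $\Phi(-\lambda_4)|_{\lambda_4=0}=M(-q)$.
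\end{prop}

\begin{proof}
If $(0,0,0,1)\in\pi$, then $L_\pi(-\lambda_4)=0$. Otherwise $\pi$ is a plane partition, corresponding to a subscheme of $\C^3=\{x_4=0\}$. Fix such a $\pi$, of size $n$, and write $V=V_\pi$. By MacMahon's theorem, it suffices to show that $\w_\pi L_\pi(-\lambda_4)$ restricts to $(-1)^n$ on $\lambda_4=0$.

Since $B_4=0$ at $\pi$, the variations of $B_4$ split off from the tangent space:
\[
T_\pi A=W\oplus\End(V)\,t_4^{-1},\qquad W=V+V\ov V(t_1^{-1}+t_2^{-1}+t_3^{-1}-1).
\]
The map $d\sigma_\pi$ is complex linear on the first summand and antilinear on the second. Conjugating the second summand, which has dimension $n^2$, turns it into a complex linear map
\begin{equation}\label{linear}
W\oplus\End(V)\,t_4\to\Lambda_\pi .
\end{equation}
Let $H=E^1_{\C^3}$. Using $t_4=(t_1t_2t_3)^{-1}$ and then \eqref{koszul} with $d=3$, we find
\begin{equation}\label{three}
(W+V\ov Vt_4-\Lambda_\pi)-\ov Vt_4=W-\ov Wt_4=V-\ov Vt_4-V\ov V\prod_{a=1}^3(1-t_a^{-1})=H-\ov Ht_4 .
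\end{equation}
By Lemma \ref{fixed}(ii), no power of $t_4$ occurs in $H$. So none of $H$, $\ov Ht_4$, $\ov Vt_4$ has a trivial weight, and the two sides of \eqref{linear} have fixed parts of equal dimension. On these parts \eqref{linear} is a complex linear isomorphism, so it has sign $+1$. The conjugation rule gives $\w_\pi=(-1)^ne(\Lambda_\pi-W-V\ov Vt_4)$. Since $L_\pi(-\lambda_4)=(-1)^ne(\ov Vt_4)$, we get
\begin{equation}\label{reduction}
\w_\pi L_\pi(-\lambda_4)=\frac{e(\ov Ht_4)}{e(H)}=\prod_h\frac{\lambda_4-h}{h},
\end{equation}
where $h$ runs over the weights of $H$. No $h$ is a multiple of $\lambda_4$, so this restricts to $(-1)^{\dim H}$ on $\lambda_4=0$.

Finally, \eqref{three} says that $W-H$ is invariant under the involution $\chi\mapsto t_4/\chi$ of the characters of $T$. This involution has no fixed point, as $t_4$ is not a square. Hence $\dim H\equiv\dim W=2n^2+n\equiv n\pmod2$.
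\end{proof}

\subsection{Proof of Theorem \ref{thm toric}}\label{sec toric proof}

By Proposition \ref{poles} with $r=1$, the coefficients of $\log\Phi(m)$ lie in $R[m]$. They are homogeneous of degree $0$ in $(\lambda,m)$, and additive in $m$ by Proposition \ref{functional}. So $\log\Phi(m)=mf$, where $f\in R[\![q]\!]$ has coefficients of degree $-1$.

By Proposition \ref{plane}, $-\lambda_4f$ restricts to $\log M(-q)$ on $\lambda_4=0$. Therefore
\[
f+\Big(\frac1{\lambda_1}+\frac1{\lambda_2}+\frac1{\lambda_3}+\frac1{\lambda_4}\Big)\log M(-q)\ \in R[\![q]\!]
\]
has no pole along $\lambda_4=0$. By Lemma \ref{weights}(ii), it has no pole along any $\lambda_a=0$. Its coefficients are then homogeneous polynomials of degree $-1$, so they vanish. We conclude that
\begin{equation}\label{affine}
\Phi(m)=M(-q)^{-m\left(\frac1{\lambda_1}+\frac1{\lambda_2}+\frac1{\lambda_3}+\frac1{\lambda_4}\right)}.
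\end{equation}
The tangent weights of $\C^4$ are the $-\lambda_a$, so the exponent is $c_1^T(L)\,c_3^T(\C^4)/c_4^T(\C^4)$.

Now let $X$ be arbitrary. A $T$-fixed subscheme $Z$ consists of one solid partition at the origin of each chart. By Lemma \ref{ext}, $\Ext^i(I_Z,I_Z)\cong E^i_X$ for $i=1,2$. These spaces and $L^{[n]}|_Z$ are direct sums over the charts. By Lemma \ref{weights}(i), we can choose the sign at $Z$ so that its term in \eqref{def DT} is the product of the local terms $\w_\pi L_\pi(m)$. The generating series is then the product of the series \eqref{affine} over the charts. The exponents add up to $\int_Xc_1^T(L)\cdot c_3^T(X)$, by the definition of the equivariant push-forward. \qed

\begin{rmk}\label{consequences}
The right side of \eqref{reduction} is $e(E^2_{\C^3})/e(E^1_{\C^3})$. So the case $m=-\lambda_4$ of \eqref{affine} recovers the formula
\[
M(-q)^{-\frac{(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)(\lambda_2+\lambda_3)}{\lambda_1\lambda_2\lambda_3}}
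\]
of \cite[II]{MNOP} for the degree zero Donaldson-Thomas series of $\C^3$. Taking instead the coefficients of $m^nq^n$ in \eqref{affine} gives $\sum_\pi\w_\pi q^{|\pi|}=\exp(q\sum_a\lambda_a^{-1})$, which is Nekrasov's formula \cite[Conj.~B.1]{CK}. We make no claim about the uniqueness of the signs, which is conjectured separately in \cite{CK}.
\end{rmk}

\begin{thebibliography}{MNOP}

\bibitem[BF]{BF} K.~Behrend and B.~Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory 2 (2008).

\bibitem[BGV]{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[Boj]{Boj} A.~Bojko, \emph{Wall-crossing for zero-dimensional sheaves and Hilbert schemes of points on Calabi-Yau 4-folds}, arXiv:2102.01056.

\bibitem[BKLT]{BKLT} A.~Bojko, N.~Kuhn, H.~Liu and F.~Thimm, \emph{Wall-crossing for equivariant DT4 invariants}, arXiv:2608.23515.

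\bibitem[BJ]{BJ} D.~Borisov and D.~Joyce, \emph{Virtual fundamental classes for moduli spaces of sheaves on Calabi-Yau four-folds}, Geom. Topol. 21 (2017).

\bibitem[Cao]{Cao} Y.~Cao, \emph{Cohomological Hall algebra of affine four-space}, arXiv:2612.45757.

\bibitem[CK]{CK} Y.~Cao and M.~Kool, \emph{Zero-dimensional Donaldson-Thomas invariants of Calabi-Yau 4-folds}, Adv. Math. 338 (2018), arXiv:1712.07347.

\bibitem[CKM]{CKM} Y.~Cao, M.~Kool and S.~Monavari, \emph{$K$-theoretic DT/PT correspondence for toric Calabi-Yau 4-folds}, arXiv:1906.07856.

\bibitem[CL]{CL} Y.~Cao and N.~C.~Leung, \emph{Donaldson-Thomas theory for Calabi-Yau 4-folds}, arXiv:1407.7659.

\bibitem[CZZ]{CZZ} Y.~Cao, G.~Zhao and Z.~Zhou, \emph{A degeneration formula of Donaldson-Thomas theory on local Calabi-Yau 4-folds}, arXiv:2402.16103.

\bibitem[FM]{FM} N.~Fasola and S.~Monavari, \emph{Tetrahedron instantons in Donaldson-Thomas theory}, arXiv:2306.07145.

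\bibitem[FMR]{FMR} N.~Fasola, S.~Monavari and A.~T.~Ricolfi, \emph{Higher rank K-theoretic Donaldson-Thomas theory of points}, arXiv:2003.13565.

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Fourier-Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.

\bibitem[Kin]{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[KR]{KR} M.~Kool and J.~V.~Rennemo, \emph{Proof of a magnificent conjecture}, arXiv:2507.02852.

\bibitem[LP]{LP} M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009).

\bibitem[Li]{Li} J.~Li, \emph{Zero dimensional Donaldson-Thomas invariants of threefolds}, Geom. Topol. 10 (2006).

\bibitem[Liu]{Liu} X.~Liu, \emph{$K$-theoretic zero-dimensional Donaldson-Thomas invariants for local Calabi-Yau 4-folds}, arXiv:2612.38950.

\bibitem[MNOP]{MNOP} D.~Maulik, N.~Nekrasov, A.~Okounkov and R.~Pandharipande, \emph{Gromov-Witten theory and Donaldson-Thomas theory, I, II}, Compos. Math. 142 (2006).

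\bibitem[Nek]{Nek} N.~Nekrasov, \emph{Magnificent Four}, arXiv:1712.08128.

\bibitem[NP]{NP} N.~Nekrasov and N.~Piazzalunga, \emph{Magnificent Four with Colors}, arXiv:1808.05206.

\bibitem[Oko]{Oko} A.~Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, arXiv:1512.07363.

\bibitem[Par]{Park} H.~Park, \emph{Virtual pullbacks in Donaldson-Thomas theory of Calabi-Yau 4-folds}, arXiv:2110.03631.

\end{thebibliography}
\end{document}
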